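\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\title[Double Scattering Channels via a Morawetz Estimate]{Double Scattering Channels for NLS with a Steplike Potential via a Reflected Morawetz Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Forcella and Visciglia on the defocusing NLS with a steplike potential: double scattering channels in the energy space in $1D$, and scattering to a linear solution in every dimension. The concentration-compactness/rigidity scheme is replaced by one monotonicity formula, an interaction Morawetz estimate symmetrized by reflection. The periodicity of the potential in the transverse variables is not needed.
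\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the large time asymptotics of the Cauchy problem
\begin{equation}\label{NLS}
\left\{\begin{aligned}
i\partial_tu+\Delta u-Vu&=|u|^\alpha u,\quad (t,x)\in\R\times\R^d\\
u(0)&=u_0\in H^1(\R^d)
\end{aligned}\right.,
\end{equation}
where $d\geq1$, $\alpha>\frac4d$, and $\alpha<\frac4{d-2}$ if $d\geq3$. The potential $V$ is bounded and nonnegative. In this setting \eqref{NLS} has a unique global solution $u\in\mathcal C(\R;H^1)$ (see \cite{CZ}), and the conservation of mass and energy gives
\begin{equation}\label{bound}
\sup_{t\in\R}\|u(t)\|_{H^1}<\infty.
\end{equation}
We make two further assumptions. The first is that $V$ is repulsive in one direction:
\begin{equation}\label{rep}
x_1\,\partial_{x_1}V\leq0\quad\text{in the sense of distributions.}
\end{equation}
The second is the dispersive estimate
\begin{equation}\label{disp}
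\|e^{it(\Delta-V)}f\|_{L^\infty}\lesssim|t|^{-d/2}\|f\|_{L^1},\qquad t\neq0.
\end{equation}
The model case is a steplike potential on the line, for which
\begin{equation}\label{step}
\lim_{x\to+\infty}|x|^{1+\eps}|V(x)-1|=\lim_{x\to-\infty}|x|^{1+\eps}|V(x)|=0\quad\text{for some }\eps>0.
\end{equation}

For $V=0$, scattering in $H^1$ is due to Ginibre and Velo \cite{GV} if $d\geq3$ and to Nakanishi \cite{N} if $d\leq 2$. The interaction Morawetz estimates of \cite{CKSTT,CGT,PV1} later led to much shorter proofs, see in particular \cite{Vis}. For steplike potentials, the linear scattering theory in $L^2$ goes back to Davies and Simon \cite{DaSi}, and sufficient conditions for \eqref{disp} in $1D$ were given by D'Ancona and Selberg \cite{DS}. The nonlinear problem was solved by Forcella and Visciglia \cite{FV}. Like the works \cite{BV,La} on delta potentials and decaying potentials on the line, their proof follows the Kenig--Merle method. It requires a profile decomposition adapted to $V$, a stability theory, twelve kinds of nonlinear profiles, and the construction and exclusion of a minimal non-scattering solution. Our aim is to prove their results without any of these steps.

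\begin{definition}
The solution $u$ to \eqref{NLS} \emph{scatters to a linear solution} if there are $\psi^\pm\in H^1$ such that
$$\lim_{t\to\pm\infty}\|u(t)-e^{it(\Delta-V)}\psi^\pm\|_{H^1}=0.$$
When $d=1$, it has \emph{double scattering channels} if there are $\eta_\pm,\gamma_\pm\in H^1$ such that
\begin{equation}\label{double}
\lim_{t\to\pm\infty}\|u(t)-e^{it\partial_x^2}\eta_\pm-e^{it(\partial_x^2-1)}\gamma_\pm\|_{H^1}=0.
\end{equation}
\end{definition}

\begin{theorem}\label{thm1D}
Let $d=1$ and let $V$ be a bounded, nonnegative potential satisfying \eqref{rep}, \eqref{disp} and \eqref{step}. Then for every $u_0\in H^1(\R)$ the solution to \eqref{NLS} has double scattering channels.
\end{theorem}

As in \cite{FV}, this is the combination of a nonlinear statement, valid in every dimension, with a linear one.

\begin{theorem}\label{thmd}
Let $d\geq1$ and let $V$ be a bounded, nonnegative potential satisfying \eqref{rep} and \eqref{disp}. Then for every $u_0\in H^1(\R^d)$ the solution to \eqref{NLS} scatters to a linear solution.
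\end{theorem}

\begin{theorem}\label{thmlin}
Let $d=1$ and let $V$ be a bounded real potential satisfying \eqref{disp} and \eqref{step}. Then for every $\psi\in H^1(\R)$ the function $u(t)=e^{it(\partial_x^2-V)}\psi$ satisfies \eqref{double} for suitable $\eta_\pm,\gamma_\pm\in H^1(\R)$.
\end{theorem}

\begin{remark}
Theorems \ref{thm1D} and \ref{thmd} contain the main results of \cite{FV}, namely Theorems 1.2 and 1.5 there. The latter assumes in addition that $V$ is $\mathcal C^1$, periodic in $(x_2,\dots,x_d)$ and steplike in $x_1$, and both assume that $\nabla V\to0$ as $|x_1|\to\infty$.
\end{remark}

\begin{remark}
Let us describe the idea. The usual interaction Morawetz weight is a smoothed version of $|x_1-y_1|$. It measures the repulsion from the variable point $y_1$, whereas $V$ repels only from the origin, so the potential term has no sign. For $d\geq3$ and potentials repulsive in all directions, the analogous error can be controlled by the classical Morawetz estimate (see for instance \cite{Di}), but that estimate is not available here. We use instead a smoothed version of
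$$|x_1-y_1|+|x_1+y_1|=2\max\{|x_1|,|y_1|\}.$$
For every $y_1$ this is a nondecreasing function of $|x_1|$. Hence the potential term has the good sign, and there is no error to control.
\end{remark}

\begin{remark}
Adding the reflected weight is an idea of Planchon and Vega \cite{PV2}. They used it for NLS outside a planar star-shaped obstacle, in order to gain decay in a boundary term, which they then bounded by a second estimate. Our observation is that under \eqref{rep} it gives an exact monotonicity formula, which suffices for Theorem \ref{thmd} in every dimension. The other ingredients are adaptations of known arguments. The passage from a Morawetz bound to decay follows \cite{Vis}, and the passage from decay to scattering follows \cite{GV,CZ}. Theorem \ref{thmlin} is deduced in \cite{FV} from the $L^2$ result of \cite{DaSi}; to be self-contained we prove it directly, by the method of Enss \cite{E}.
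\end{remark}

\subsection{Notations}
We write $\partial_1=\partial_{x_1}$, $A=-\Delta+V$ and $U(t)=e^{-itA}$. The operator $A$ is self-adjoint with domain $H^2$ and form domain $H^1$, so $U(t)$ is bounded on $H^1$ and on $H^2$ uniformly in $t$. For a time interval $I$ we set $L^q_IX=L^q(I;X)$, and $p'$ is the exponent conjugate to $p$. In estimates on a fixed solution, implicit constants may depend on the bound \eqref{bound}. Since complex conjugation reverses time, we consider only the limit $t\to+\infty$.

\section{Strichartz Estimates}

We use a single admissible pair,
$$r=\alpha+2,\qquad q=\frac{4(\alpha+2)}{d\alpha},\qquad\text{so that}\quad\frac2q=d\Big(\frac12-\frac1r\Big).$$
The assumptions on $\alpha$ say exactly that
\begin{equation}\label{qr}
2<q<r.
\end{equation}

\begin{lemma}
Assume \eqref{disp}. Let $t_0\in I$ and $w(t)=U(t-t_0)f+\int_{t_0}^tU(t-s)F(s)\,ds$. For $k=0,1,2$ we have, uniformly in $I$,
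\begin{equation}\label{str}
\|w\|_{L^\infty_IH^k}+\|w\|_{L^q_IW^{k,r}}\lesssim\|f\|_{H^k}+\|F\|_{L^{q'}_IW^{k,r'}}.
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ this is the usual non-endpoint Strichartz estimate, which holds for any unitary group satisfying \eqref{disp}, see \cite[Theorem 1.2]{KT}. Since $V$ is bounded, $\|h\|_{W^{2,p}}\simeq\|h\|_{L^p}+\|Ah\|_{L^p}$ for $1<p<\infty$. As $A$ commutes with $U(t)$, the case $k=2$ follows by applying the case $k=0$ to $w$ and to $Aw$. Complex interpolation gives $k=1$.
\end{proof}

By the chain rule and the H\"older inequality,
\begin{equation}\label{nonlin}
\begin{aligned}
\||u|^\alpha u\|_{W^{1,r'}}&\lesssim\|u\|_{L^r}^{\alpha}\|u\|_{W^{1,r}},\\
\||u|^\alpha u-|v|^\alpha v\|_{L^{r'}}&\lesssim(\|u\|_{L^r}+\|v\|_{L^r})^\alpha\|u-v\|_{L^r}.
\end{aligned}
\end{equation}
We recall the standard consequence (see \cite[Section 4.4]{CZ}). We have $H^1\subset L^r$, and passing from $L^{q'}_I$ to $L^q_I$ gains a factor $|I|^{1-2/q}$. So for $|I|$ small the Duhamel map is a contraction on a ball of $L^\infty_IH^1\cap L^q_IW^{1,r}$, for the distance of $L^q_IL^r$, and solutions are unique in $L^\infty_IH^1$. Therefore the solution to \eqref{NLS} satisfies
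\begin{equation}\label{loc}
u\in L^q_IW^{1,r}\quad\text{for every bounded interval }I.
\end{equation}

\section{The reflected Morawetz estimate}

Let $u$ be the solution to \eqref{NLS} under the assumptions of Theorem \ref{thmd}, and set
$$z=\bar u\,\partial_1u\in\mathcal C(\R;L^1),\qquad\text{so that}\quad\partial_1|u|^2=2\Re z.$$
We begin with the classical local conservation laws for mass and momentum.

\begin{lemma}
Let $\phi=\phi(x_1)$ be real, smooth, and bounded together with its derivatives. Then
\begin{align}
\frac d{dt}\int\phi|u|^2\,dx&=2\int\phi'\,\Im z\,dx,\label{mass}\\
\frac d{dt}\int\phi\,\Im z\,dx&=\int\Big(2\phi'|\partial_1u|^2+\phi''\,\Re z+\frac\alpha r\phi'|u|^r+V\partial_1(\phi|u|^2)\Big)dx.\label{mom}
\end{align}
\end{lemma}

\begin{proof}
We have $u\in\mathcal C^1(\R;H^{-1})$, and \eqref{mass} follows by pairing the equation with $\phi u$. Next let $F=Vu+|u|^\alpha u$, and let $u_n,F_n$ be mollifications of $u,F$ in $x$, so that $i\partial_tu_n+\Delta u_n=F_n$. Integrating by parts,
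\begin{align*}
\frac d{dt}\int\phi\,\Im(\bar u_n\partial_1u_n)&=\Re\int(\bar F_n-\Delta\bar u_n)(2\phi\,\partial_1u_n+\phi'u_n)\\
&=\int\Big(2\phi'|\partial_1u_n|^2+\phi''\,\Re(\bar u_n\partial_1u_n)\Big)+\Re\int\bar F_n(2\phi\,\partial_1u_n+\phi'u_n).
\end{align*}
After integration over a bounded interval $I$ we can let $n\to\infty$, because $u\in L^2_IH^1\cap L^q_IW^{1,r}$ by \eqref{loc} and $F\in L^2_IL^2+L^{q'}_IL^{r'}$. For almost every $t$ we have $|u|^r\in W^{1,1}$ and
$$\Re\big(\bar F(2\phi\,\partial_1u+\phi'u)\big)=V\partial_1(\phi|u|^2)+\frac2r\phi\,\partial_1|u|^r+\phi'|u|^r.$$
One more integration by parts gives \eqref{mom} in integrated form. This suffices, since its right-hand side is continuous in $t$.
\end{proof}

The next estimate is the main point of the paper.

\begin{prop}\label{morawetz}
We have
\begin{equation}\label{mor}
\int_\R\iint_{\R^d\times\R^d}\frac{|u(t,x)|^r|u(t,y)|^2}{1+(x_1-y_1)^2}\,dx\,dy\,dt\leq\frac{2\pi r}\alpha\|u_0\|_{L^2}^3\sup_{t\in\R}\|\partial_1u(t)\|_{L^2}.
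\end{equation}
\end{prop}

\begin{proof}
Define
\begin{align*}
\Phi(t,x_1)&=\int_{\R^d}\big(\arctan(x_1-y_1)+\arctan(x_1+y_1)\big)|u(t,y)|^2\,dy,\\
M(t)&=\int_{\R^d}\Phi(t,x_1)\,\Im z(t,x)\,dx.
\end{align*}
Then $|M(t)|\leq\pi\|u_0\|_{L^2}^3\|\partial_1u(t)\|_{L^2}$. Let $\omega_\pm=(1+(x_1\pm y_1)^2)^{-1}$. Omitting the variable $t$, we have
\begin{gather*}
\partial_1\Phi=\sum_\pm\int\omega_\pm|u(y)|^2\,dy,\\
\partial_1^2\Phi=\sum_\pm\mp2\int\omega_\pm\Re z(y)\,dy,\qquad
\partial_t\Phi=\sum_\pm\pm2\int\omega_\pm\Im z(y)\,dy,
\end{gather*}
where the second identity comes from an integration by parts in $y_1$ and the third from \eqref{mass}. In particular $\Phi\in\mathcal C^1(\R;L^\infty)$. Thus $M'$ is the sum of $\int\partial_t\Phi\,\Im z\,dx$ and of the right-hand side of \eqref{mom} with $\phi=\Phi(t,\cdot)$, that is
\begin{equation}\label{identity}
\begin{aligned}
M'&=2\sum_\pm\iint\omega_\pm\Big(|\partial_1u(x)|^2|u(y)|^2\mp\Re\big(z(x)z(y)\big)\Big)dx\,dy\\
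&\quad+\int V\partial_1(\Phi|u|^2)\,dx+\frac\alpha r\sum_\pm\iint\omega_\pm|u(x)|^r|u(y)|^2\,dx\,dy.
\end{aligned}
\end{equation}

The first line is nonnegative, because $\omega_\pm$ is symmetric in $(x,y)$ and
$$2|z(x)z(y)|\leq|\partial_1u(x)|^2|u(y)|^2+|\partial_1u(y)|^2|u(x)|^2.$$

The potential term is nonnegative too. Indeed $\Phi$ is \emph{odd} and nondecreasing in $x_1$, so $\Phi/x_1$ is smooth and nonnegative. By \eqref{rep},
$$\int V\partial_1(\Phi|f|^2)\,dx=-\Big\langle x_1\partial_1V,\frac{\Phi}{x_1}|f|^2\Big\rangle\geq0\qquad\forall\,f\in\mathcal C_c^\infty(\R^d),$$
and the left-hand side is continuous with respect to $f\in H^1$.

Hence $M'\geq\frac\alpha r\iint\omega_-|u(x)|^r|u(y)|^2\,dx\,dy$, and \eqref{mor} follows by integration in time.
\end{proof}

\section{Decay and scattering}

\begin{lemma}\label{decay}
Under the assumptions of Theorem \ref{thmd}, $\|u(t)\|_{L^r}\to0$ as $t\to\infty$.
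\end{lemma}

\begin{proof}
Tile $\R^d$ by unit cubes $Q$ with sides parallel to the axes, and let $m(t)=\sup_Q\|u(t)\|_{L^2(Q)}$. We have $|x_1-y_1|\leq1$ on $Q\times Q$, and $\|u\|_{L^2(Q)}\leq\|u\|_{L^r(Q)}$. So \eqref{mor} gives $m\in L^{r+2}(\R)$. Moreover $\partial_tu$ is bounded in $H^{-1}$ by the equation and \eqref{bound}, whence
$$|m(t)-m(s)|^2\leq\|u(t)-u(s)\|_{H^1}\|u(t)-u(s)\|_{H^{-1}}\lesssim|t-s|.$$
A uniformly continuous function in $L^{r+2}(\R)$ vanishes at infinity, so $m(t)\to0$.

The Gagliardo--Nirenberg inequality on a unit cube reads $\|u\|_{L^r(Q)}\lesssim\|u\|_{L^2(Q)}^{1-2/q}\|u\|_{H^1(Q)}^{2/q}$. Therefore
$$\|u(t)\|_{L^r}^r\lesssim\sup_Q\|u(t)\|_{L^r(Q)}^\alpha\sum_Q\|u(t)\|_{H^1(Q)}^2\lesssim m(t)^{\alpha(1-2/q)},$$
which tends to zero because $q>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmd}]
By \eqref{nonlin} and \eqref{qr},
\begin{equation}\label{gain}
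\||u|^\alpha u\|_{W^{1,r'}}\lesssim\|u\|_{L^r}^{r-q}\|u\|_{W^{1,r}}^{q-1}.
\end{equation}
For $t\geq T$ let $X(t)=\|u\|_{L^q_{(T,t)}W^{1,r}}$. By \eqref{loc} this function is finite and continuous, and $X(T)=0$. Since $(q-1)q'=q$, the estimates \eqref{str} and \eqref{gain} give
$$X(t)\leq C+C\Big(\sup_{s\geq T}\|u(s)\|_{L^r}\Big)^{r-q}X(t)^{q-1},$$
with $C$ independent of $t$ and $T$. By Lemma \ref{decay} and $r>q$, for $T$ large this inequality excludes the value $X(t)=2C$. Hence $X(t)<2C$ for all $t\geq T$, and \eqref{gain} shows that $|u|^\alpha u\in L^{q'}_{(T,\infty)}W^{1,r'}$. Using \eqref{str} once more,
$$\|U(-t_2)u(t_2)-U(-t_1)u(t_1)\|_{H^1}\lesssim\||u|^\alpha u\|_{L^{q'}_{(t_1,t_2)}W^{1,r'}}\longrightarrow0$$
as $t_1,t_2\to\infty$. Thus $U(-t)u(t)$ has a limit $\psi^+$ in $H^1$, and $\|u(t)-U(t)\psi^+\|_{H^1}\to0$.
\end{proof}

\section{Double scattering channels in $1D$}

This section is purely linear and $d=1$. We write $\|\cdot\|$ for the norm of $L^2$ and for the operator norm on $L^2$. Let $D=-i\partial_x$ and $P_\pm=\one_{\{\pm D>0\}}$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi(x)=0$ for $x\leq1$ and $\chi(x)=1$ for $x\geq2$, and set $\chi_R(x)=\chi(x/R)$ for $R\geq1$.

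\subsection{One channel}
We show that the part of a linear solution lying far to the right has positive frequencies and evolves freely.

\begin{lemma}\label{channel}
Let $V$ be bounded and real, with $|V(x)|\lesssim x^{-1-\eps}$ for $x\geq1$, and assume that $\ker A=\{0\}$. Given $\psi\in L^2$, let $f=f_{R,t}=\chi_RU(t)\psi$. Then
$$\lim_{R\to\infty}\ \sup_{s,t\geq0}\Big(\|(U(s)-e^{is\partial_x^2})f\|+\|P_-f\|\Big)=0.$$
\end{lemma}

\begin{proof}
Since $\ker A=\{0\}$, by density we may assume that $\psi=A\varphi$ with $\varphi,\psi\in H^2$. Fix $\delta\in(0,1)$ and $g\in\mathcal C_c^\infty((0,\infty);[0,1])$ with $g=1$ on $[\delta,1/\delta]$. Below, $o(1)$ refers to $R\to\infty$ with $g$ fixed, and is uniform in $s,t\geq0$.

\smallskip\noindent\emph{Outgoing frequencies.}
Let $c=\min\operatorname{supp}g>0$. The kernel of $e^{is\partial_x^2}g(D)$ is
$$\frac1{2\pi}\int e^{i(x-y)\xi-is\xi^2}g(\xi)\,d\xi.$$
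If $x\leq R/2+cs$ and $y\geq R$, the derivative of the phase has modulus at least $\lambda=y-x+2cs\geq R/2+cs$, and its second derivative is $O(\lambda)$. Three integrations by parts bound the kernel by $C_g\lambda^{-3}$. Taking the Hilbert--Schmidt norm, we get
\begin{equation}\label{kernel}
\|\one_{\{x\leq R/2+cs\}}e^{is\partial_x^2}g(D)\chi_R\|\lesssim_g(R+s)^{-2}.
\end{equation}
Together with the decay of $V$ on $\{x>R/2+cs\}$, this gives $\|Ve^{is\partial_x^2}g(D)\chi_R\|\lesssim_g(R+s)^{-2}+(R+s)^{-1-\eps}$. By the Duhamel formula,
\begin{equation}\label{out}
\|(U(s)-e^{is\partial_x^2})g(D)\chi_R\|=o(1).
\end{equation}

\smallskip\noindent\emph{Incoming frequencies.}
By \eqref{kernel} and \eqref{out}, $\|\one_{\{x\leq R/2\}}U(t)g(D)\chi_R\|=o(1)$. For the bilinear pairing $\int h_1h_2\,dx$, the transpose of $g(D)$ is $g(-D)$, and $U(t)$ is its own transpose since $V$ is real. Hence
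$$\|\chi_Rg(-D)U(t)\one_{\{x\leq R/2\}}\|=o(1).$$
We also have $\|\one_{\{x>R/2\}}\psi\|=o(1)$, and $\|[\chi_R,g(-D)]\|\lesssim_gR^{-1}$ because $|\chi_R'|\lesssim R^{-1}$. Therefore $\|g(-D)f\|=o(1)$.

\smallskip\noindent\emph{High and low frequencies.}
Since $f$ is bounded in $H^1$, we have $\|\one_{\{|D|>1/\delta\}}f\|\leq C\delta$. The function $w=U(t)\varphi$ is also bounded in $H^1$, and
$$f=\chi_RAw=-\partial_x(\chi_R\,\partial_xw)+\chi_R'\,\partial_xw+\chi_RVw.$$
The last two terms are $o(1)$ in $L^2$, so $\|\one_{\{|D|<\delta\}}f\|\leq C\delta+o(1)$. Here $C$ does not depend on $\delta$ or $g$.

\smallskip
The last two steps give $\|f-g(D)f\|\leq2C\delta+o(1)$. By \eqref{out} and $P_-g(D)=0$, the quantity in the statement is at most $3\|f-g(D)f\|+o(1)$. We conclude since $\delta$ is arbitrary.
\end{proof}

\subsection{Two channels and convergence in $H^1$}

\begin{proof}[Proof of Theorem \ref{thmlin}]
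By \eqref{disp} and density,
\begin{equation}\label{local}
\inf_{t\geq0}\|U(t)\psi\|_{L^2(-2R,2R)}=0\qquad\forall\,\psi\in L^2,\quad\forall\,R\geq1.
\end{equation}
In particular $A$ has no eigenvalues. We collect the two channels in a single unitary group of Fourier multipliers,
$$U_0(t)=e^{it\partial_x^2}P_-+e^{it(\partial_x^2-1)}P_+,\qquad\text{and set}\quad\Omega(t)=U_0(-t)U(t).$$
Let $\psi\in L^2$ and $\delta>0$. Lemma \ref{channel} applies to the potentials $V(x)-1$ and $V(-x)$. It provides $R$ such that, for both signs,
$$\sup_{s,t\geq0}\|(U(s)-U_0(s))\,\chi_R(\pm x)\,U(t)\psi\|\leq\delta.$$
By \eqref{local} there is $t\geq0$ with $\|(1-\chi_R(x)-\chi_R(-x))U(t)\psi\|\leq\delta$. For this $t$ and all $s\geq0$,
$$\|\Omega(t+s)\psi-\Omega(t)\psi\|=\|(U(s)-U_0(s))U(t)\psi\|\leq4\delta.$$
Hence $\Omega(t)\psi$ converges in $L^2$ as $t\to\infty$.

The operators $\Omega(t)$ are uniformly bounded on $H^2$ and on $H^1$. So the convergence holds in $H^1$ for $\psi\in H^2$, by the inequality $\|h\|_{H^1}^2\lesssim\|h\|_{L^2}\|h\|_{H^2}$, and then for all $\psi\in H^1$ by density. If $\zeta\in H^1$ is the limit, then $\|U(t)\psi-U_0(t)\zeta\|_{H^1}\to0$. This is \eqref{double} with $\eta_+=P_-\zeta$ and $\gamma_+=P_+\zeta$.
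\end{proof}

\begin{remark}
This proof uses \eqref{disp} only through \eqref{local}. By the RAGE theorem, \eqref{local} holds whenever $A$ has no eigenvalues, so Theorem \ref{thmlin} remains true under that weaker assumption. It cannot be weakened further: free waves tend weakly to zero, while the evolution of an eigenfunction does not.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm1D}]
Apply Theorem \ref{thmlin} to the states $\psi^\pm$ given by Theorem \ref{thmd}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} V. Banica and N. Visciglia, \emph{Scattering for NLS with a delta potential}, J. Differential Equations \textbf{260} (2016), 4410--4439.

\bibitem{CZ} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. \textbf{62} (2009), 920--968.

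\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.

\bibitem{DS} P. D'Ancona and S. Selberg, \emph{Dispersive estimate for the 1D Schr\"odinger equation with a steplike potential}, J. Differential Equations \textbf{252} (2012), 1603--1634.

\bibitem{DaSi} E. B. Davies and B. Simon, \emph{Scattering theory for systems with different spatial asymptotics on the left and right}, Comm. Math. Phys. \textbf{63} (1978), 277--301.

\bibitem{Di} V. D. Dinh, \emph{On nonlinear Schr\"odinger equations with repulsive inverse-power potentials}, arXiv:1812.08405.

\bibitem{E} V. Enss, \emph{Asymptotic completeness for quantum mechanical potential scattering. I. Short range potentials}, Comm. Math. Phys. \textbf{61} (1978), 285--291.

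\bibitem{FV} L. Forcella and N. Visciglia, \emph{Double scattering channels for $1D$ NLS in the energy space and its generalization to higher dimensions}, arXiv:1610.05496.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Scattering theory in the energy space for a class of nonlinear Schr\"odinger equations}, J. Math. Pures Appl. \textbf{64} (1985), 363--401.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{La} D. Lafontaine, \emph{Scattering for NLS with a potential on the line}, Asymptot. Anal. \textbf{100} (2016), 21--39.

\bibitem{N} K. Nakanishi, \emph{Energy scattering for nonlinear Klein--Gordon and Schr\"odinger equations in spatial dimensions 1 and 2}, J. Funct. Anal. \textbf{169} (1999), 201--225.

\bibitem{PV1} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 261--290.

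\bibitem{PV2} F. Planchon and L. Vega, \emph{Scattering for solutions of NLS in the exterior of a 2D star-shaped obstacle}, arXiv:1111.0277.

\bibitem{Vis} N. Visciglia, \emph{On the decay of solutions to a class of defocusing NLS}, Math. Res. Lett. \textbf{16} (2009), 919--926.

\end{thebibliography}

\end{document}
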